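# The exact uniform error of the large-system formula for the signal-to-interference ratio of multi-antenna CDMA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf s_1,\dots,\mathbf s_K\in\mathbb C^N$ have i.i.d. entries of mean 0 and variance 1, and let $\alpha_1,\dots,\alpha_K\in\mathbb C^L$. Let $\mathrm{SIR}_1$ be the best signal-to-interference ratio of user 1 in the CDMA system with these signatures and gains and with noise level $\sigma^2$. Bai and Silverstein found its limit when $L$ and $\sigma^2$ are fixed and both $K/N$ and the empirical distribution of the gains converge. We determine how accurate their formula is when $K$, $L$, $\sigma^2$ and the gains are unrestricted. If the entries have a fourth moment, the worst mean error, in units of $\|\alpha_1\|^2/\sigma^2$, has exact order $\min(1,N^{-1/2}+L/N)$. The formula therefore holds uniformly if and only if $L=o(N)$. With only two moments it holds almost surely for arbitrary systems with bounded $L$, and it can fail for any unbounded sequence $L(N)$.

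## 1. Introduction

Consider a direct-sequence CDMA system with $K$ users, $L$ receive antennas and signature sequences of length $N$. Let $\{s_{ij}:i,j\ge1\}$ be i.i.d. complex variables which are *standardized*: $\mathsf Es_{11}=0$ and $\mathsf E|s_{11}|^2=1$. User $k$ has signature $\mathbf s_k=(s_{1k},\dots,s_{Nk})^T$ and gain vector $\alpha_k\in\mathbb C^L$, which includes the transmit power. With $x_k=N^{-1/2}\alpha_k\otimes\mathbf s_k$, the best linear receiver for user 1 attains
$$\mathrm{SIR}_1=x_1^*(C+\sigma^2I)^{-1}x_1,\qquad C=\sum_{k=2}^Kx_kx_k^*.$$

The limit of $\mathrm{SIR}_1$ was found for $L=1$ in [14], and for independent circularly symmetric gains in [6]. Bai and Silverstein [1] treated general gains; see also [5]. They fix $L$ and $\sigma^2$, and assume that $K/N\to c>0$ and that the empirical distribution of the $\alpha_k$ converges to the law of a vector $\alpha$. Then $\mathrm{SIR}_1\to\alpha_1^*A\alpha_1$ a.s., where
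$$A=\Big(c\,\mathsf E\frac{\alpha\alpha^*}{1+\alpha^*A\alpha}+\sigma^2I_L\Big)^{-1}.\tag{1.1}$$
They also prove that (1.1) has exactly one positive definite solution for every $c>0$ and every law of $\alpha$. For a finite system they propose using the solution of
$$A_N=\Big(\frac1N\sum_{k=2}^K\frac{\alpha_k\alpha_k^*}{1+\alpha_k^*A_N\alpha_k}+\sigma^2I_L\Big)^{-1}.\tag{1.2}$$

We ask how large the error of this approximation can be. A *system* is any choice of $K\ge1$, $\sigma^2>0$ and nonrandom gains with $\alpha_1\ne0$. The multiuser efficiency of user 1 and its approximation are
$$\eta=\frac{\sigma^2\,\mathrm{SIR}_1}{\|\alpha_1\|^2},\qquad \eta^\circ=\frac{\sigma^2\alpha_1^*A_N\alpha_1}{\|\alpha_1\|^2}.$$
Let $\mathcal E(N,L)$ be the supremum of $\mathsf E|\eta-\eta^\circ|$ over all systems with the given $N$ and $L$. Our main result determines its order.

**Theorem 1.1.** *Suppose $\kappa=\mathsf E|s_{11}|^4<\infty$. There are positive constants $m,M,N_0$, depending only on the law of $s_{11}$, such that for all $N\ge N_0$ and $L\ge1$,*
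$$m\min\Big(1,\frac1{\sqrt N}+\frac LN\Big)\le\mathcal E(N,L)\le M\min\Big(1,\frac1{\sqrt N}+\frac LN\Big).$$
*The upper bound holds for all $N$, with $M$ depending only on $\kappa$.*

The upper bound comes from a resolvent estimate.

**Theorem 1.2.** *If $\kappa<\infty$, then for every system and every nonrandom Hermitian $X$,*
$$\sigma^2\,\mathsf E\big|\operatorname{tr}X\big((C+\sigma^2I)^{-1}-A_N\otimes I_N\big)\big|\le M(\kappa)\,L\,\|X\|.$$

Under the moment assumption of [1], the admissible range of $L$ is different.

**Theorem 1.3.** (a) *Let $s_{11}$ be any standardized variable. For every sequence of systems with $L(N)$ bounded, $\eta-\eta^\circ\to0$ a.s.*

(b) *For every unbounded sequence $L(N)$, there are a standardized law and a sequence of systems with $L(N)$ antennas for which $\eta-\eta^\circ$ does not tend to $0$ in probability.*

By conditioning, the upper bounds and part (a) extend to random gains independent of the signatures.

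**Corollary 1.1.** *If $\kappa<\infty$, then $\eta-\eta^\circ\to0$ in probability for every sequence of systems with $L(N)$ antennas if and only if $L(N)/N\to0$.*

**Corollary 1.2.** *Under the assumptions of [1], $A_N\to A$. Hence Theorem 1.3(a) contains the limit theorem of [1].*

The rate in Theorem 1.1 requires a fourth moment. Indeed, for $K=1$ we have $\eta-\eta^\circ=N^{-1}\sum_i(|s_{i1}|^2-1)$. If $\kappa=\infty$, the Marcinkiewicz–Zygmund inequality gives $\sqrt N\,\mathsf E|\eta-\eta^\circ|\to\infty$.

Fluctuations of the SIR at a fixed noise level are studied in [8, 13]. Deterministic equivalents for columns with different covariances are given in [17], and with rates by Louart [9], whose estimates are the closest to Theorem 1.2 that we know. They cover more general real columns. However, the spectral parameter stays in a fixed compact set away from $[0,\infty)$, and the bounds grow with the size of the covariances. Small regularization is allowed in [4, 12] and in the hard-edge law [7], but for identically distributed columns. The local law [10] assumes a common covariance and stays away from the origin. Theorem 1.2 allows all the gains to differ, and its bound depends on neither their sizes, the load nor the noise level.

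We start from $A_N\otimes I_N$ and reveal the signatures one at a time. A martingale interpolation of this kind was used by Cheng and Montanari [4]. It is related to the characteristic method [16] and to the rank-one potential arguments of [2]. The main new step is a potential that controls the accumulated errors without any stability estimate for (1.2). The example for Theorem 1.3(b) uses rare entries of size $\sqrt N$, as do the ensembles of [18].

Section 2 collects tools. Sections 3 and 4 prove Theorem 1.2, and Sections 5–7 prove the remaining statements.

## 2. Basic tools

Replacing $\alpha_k$ by $\alpha_k/\sigma$, we assume from now on that $\sigma=1$. We discard users with zero gain. The spectral and Schatten norms are $\|\cdot\|$ and $\|\cdot\|_p$. In Sections 2–4, the constants in $\lesssim$ and $O(\cdot)$, and those called $M$, depend only on $\kappa$.

**Lemma 2.1.** *Let $D$ be positive definite.*

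(a) *If $0\preceq Z\preceq D$ and $W\succeq0$, then*
$$0\le\operatorname{tr}Z\big(D^{-1}-(D+W)^{-1}\big)\le\operatorname{tr}W(D+W)^{-1}.$$

(b) *$x^*(D+xx^*)^{-1}x=q/(1+q)$, where $q=x^*D^{-1}x$.*

(c) *For $p,p'>0$, the Schur complement of the lower right block of*
$$\begin{pmatrix}pSS^*&\sqrt{pp'}SS^*\\ \sqrt{pp'}SS^*&D+p'SS^*\end{pmatrix}$$
*is $pS(I+p'S^*D^{-1}S)^{-1}S^*$.*

*Proof.* In (a), the middle term increases with $Z$ and equals the right side at $Z=D$. The rest is Woodbury's identity. □

**Lemma 2.2.** *Let $P_j\succeq0$, $\sum P_j\preceq I$ and $a_j=\|P_j\|_2>0$. For Hermitian $F$,*
$$\sum|\operatorname{tr}P_jF|\le\|F\|_1,\qquad \sum\frac{|\operatorname{tr}P_j^2F|}{a_j}\le\|F\|_1,$$
$$\sum\frac{(\operatorname{tr}P_jF)^2}{a_j}\le\|F\|_1\|F\|_2,\qquad \sum\frac{\operatorname{tr}P_jFP_jF}{a_j}\le\|F\|_2^2.$$

*Proof.* Use $|\operatorname{tr}P_jF|\le\min(\operatorname{tr}P_j|F|,\,a_j\|F\|_2)$ and $P_j\preceq a_jI$. □

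For a signature vector $\mathbf s$ and Hermitian $B$, write $Q_B=\mathbf s^*B\mathbf s-\operatorname{tr}B=Q_B'+Q_B''$, the sum of its diagonal and off-diagonal parts.

**Lemma 2.3.** (a) *$\|Q_B'\|_{L^2}+\|Q_B''\|_{L^4}\lesssim\|B\|_2$. For bounded entries, $\|Q_B\|_{L^4}/\|B\|_2$ is bounded by a constant depending on the law.*

(b) *If $B\succeq0$, then $\mathsf P(Q_B\le-1/4)\lesssim\|B\|_2^4$.*

(c) *If $\|B\|_2,\|D\|_2\lesssim a\le1$ and $|f'|,|f''|\lesssim1$, then*
$$|\mathsf EQ_Df(Q_B)|\lesssim|\operatorname{tr}DB|+|\operatorname{tr}DB^T|+\sum_i|D_{ii}B_{ii}|+a^{5/2}.$$

*Proof.* For martingale differences, Burkholder's inequality [3] gives $\|\sum\xi_i\|_{L^4}^2\lesssim\sum\|\xi_i\|_{L^4}^2$. Apply it twice to $Q_B''=2\operatorname{Re}\sum_i\bar s_i\sum_{j<i}B_{ij}s_j$. Since $Q_B'$ is a sum of independent centered terms, (a) follows.

For (b), the bound $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives $\mathsf Ee^{-\lambda Q_B'}\le\exp(\lambda^2\kappa\|B\|_2^2/2)$ for $\lambda>0$. So $\mathsf P(Q_B'\le-1/8)\lesssim\|B\|_2^4$. The same bound for $Q_B''$ follows from (a).

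For (c), write
$$f(Q_B)=f(Q_B')+f'(0)Q_B''+O\big(|Q_B''|\min(1,|Q_B'|+|Q_B''|)\big).$$
The minimum has $L^4$ norm $O(a^{1/2})$, so the remainder contributes $O(a^{5/2})$ by Hölder's inequality. Next,
$$\mathsf EQ_DQ_B''=\sum_{i\ne j}\big(D_{ij}B_{ji}+|\mathsf Es_{11}^2|^2D_{ij}B_{ij}\big).\tag{2.1}$$
In the $i$th term of $\mathsf EQ_D'f(Q_B')$ we may subtract $f(Q_B'-B_{ii}(|s_i|^2-1))$ from $f(Q_B')$. This gives the bound $O(\sum|D_{ii}B_{ii}|)$. Finally, $Q_D''$ is orthogonal to $1$ and $Q_B'$, and $|f(x)-f(0)-f'(0)x|\lesssim|x|^{3/2}$. Hence
$$|\mathsf EQ_D''f(Q_B')|\lesssim\|Q_D''\|_{L^4}\|Q_B'\|_{L^2}^{3/2}\lesssim a^{5/2}.\qquad\square$$

**Lemma 2.4.** *Suppose $W_0+\sum b_jb_j^*=NI_L$, with $W_0$ positive definite and $\|b_j\|\le1$. Keep each index independently with probability $r/N$, and put $W=W_0+\sum_{\rm kept}b_jb_j^*$. The expected number of kept $j$ with $b_j^*W^{-1}b_j>3/r$ is at most $Lre^{-r/8}$.*

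*Proof.* For independent Hermitian $X_j$, Lemma 3.4 of [15] states that $\mathsf E\operatorname{tr}\exp\sum X_j\le\operatorname{tr}\exp\sum\log\mathsf Ee^{X_j}$. Since $e^{-b_jb_j^*}\preceq I-(1-e^{-1})b_jb_j^*$, we get $\mathsf E\operatorname{tr}e^{-W}\le Le^{-(1-1/e)r}$. The spectral projection $\Pi$ of $W$ for $(0,r/2)$ therefore has $\mathsf E\operatorname{tr}\Pi\le Le^{-r/8}$. Each index being counted has $b_j^*\Pi W^{-1}b_j>1/r$, and the sum of these quantities over all kept indices is at most $\operatorname{tr}\Pi$. □

## 3. Revealing the signatures

For $j\ge2$ put
$$\Sigma_j=\mathsf Ex_jx_j^*=N^{-1}\alpha_j\alpha_j^*\otimes I_N,\qquad z_j=(1+\alpha_j^*A_N\alpha_j)^{-1}.$$
By (1.2),
$$A_N\otimes I_N=\Big(I+\sum z_j\Sigma_j\Big)^{-1},\qquad\sum(1-z_j)=N(L-\operatorname{tr}A_N)\le NL.\tag{3.1}$$

Let $r_0\ge6$ be a constant to be chosen in Section 4. The estimates of this section do not depend on it. Theorem 1.2 is trivial for $N\le r_0$, so assume $N>r_0$. Put $r=Ne^{-t}$ for $0\le t\le T=\log(N/r_0)$.

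Give each user $j\ge2$ an independent exponential clock of rate 1. The *active* set $\mathcal A=\mathcal A_t$ consists of the users whose clocks have not rung. We construct matrices $Y_t\succeq I$, starting from $Y_0=I$, and set
$$G_t=\Big(Y_t+\sum_{j\in\mathcal A}z_j\Sigma_j\Big)^{-1}.$$
For active $j,k$, suppressing $t$, define
$$V_j=(z_j/N)^{1/2}G_t^{1/2}(\alpha_j\otimes I_N),\quad P_j=V_jV_j^*,\quad S_{jk}=\operatorname{tr}P_jP_k,\quad a_j=\|P_j\|_2,$$
$$c_j=z_j+\operatorname{tr}P_j,\quad d_j=c_j-1,\quad\theta_j=a_j/\sqrt r,\quad n_j=(d_j^2+\theta_j^2)^{1/2}.$$
Note that $\sum P_j\preceq I$. The number $d_j$ measures the failure of the fixed point equation for user $j$.

Call an active $k$ *good* if $|d_k|\le1/2$ and $\|P_k\|\le3/r$, and *bad* otherwise. Let $\mathcal G$ be the set of good users. They satisfy
$$a_k\lesssim r^{-1/2},\qquad a_k^2\lesssim\theta_k\lesssim r^{-1},\qquad a_k^{5/2}\lesssim r^{-1/4}\theta_k.\tag{3.2}$$

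The matrix $Y_t$ changes only when a clock rings. If the user $k$ concerned was good just before, we *reveal* it by adding $x_kx_k^*$ to $Y_t$. Otherwise we *freeze* it by adding $z_k\Sigma_k$, which leaves $G_t$ unchanged. The signatures of active users are independent of the past.

Put $Y'=I-\sum_{k\in\mathcal G}P_k$, and define
$$\pi_{kj}=S_{jk}/c_k,\qquad v_{kj}=\operatorname{tr}P_kP_j^2-\pi_{kj}S_{jk}=\operatorname{tr}P_k(P_j-\pi_{kj}I)^2+z_k\pi_{kj}^2,$$
$$\delta_j=a_j^2-\sum_{k\in\mathcal G}\pi_{kj}S_{jk}=\sum_{k\in\mathcal G}v_{kj}+\operatorname{tr}Y'P_j^2,\qquad\mathcal D=\sum_{j\in\mathcal A}\frac{\delta_j}{r\theta_j}.$$
The leading errors will be bounded by $\mathcal D$, whose time integral will turn out to have mean $O(L)$.

For good $k$, let $e_k=z_k+\operatorname{tr}Y'P_k$ and $\bar P_k=P_k/c_k$. Let $h_k$ be the sum of the squares of those eigenvalues of $P_k$ that exceed $6a_k^2$. An ordered pair $(k,j)$ of good users is *near* if $\|\bar P_j-\bar P_k\|_2\le\frac12\|\bar P_k\|_2$, and *far* otherwise. By Cauchy–Schwarz,
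$$\tfrac13a_k^2\le\pi_{jk}\le3a_k^2\ \ \text{(near)},\qquad a_k^2+S_{jk}\lesssim\|\bar P_j-\bar P_k\|_2^2\ \ \text{(far)}.\tag{3.3}$$

**Lemma 3.1.** *We have*
$$\sum_{k\in\mathcal G}(\delta_k+e_ka_k^2+h_k)+\sum_{(k,j)\ \rm far}S_{jk}(a_k^2+S_{jk})\lesssim\mathcal D.$$

*Proof.* By (3.2), $\sum_{\mathcal G}\delta_k\lesssim\mathcal D$. Since $e_k=c_k-\sum_{j\in\mathcal G}S_{jk}$,
$$\sum_{k\in\mathcal G}\frac{\delta_k}{c_k}=\frac12\sum_{j,k\in\mathcal G}S_{jk}\|\bar P_j-\bar P_k\|_2^2+\sum_{k\in\mathcal G}e_k\|\bar P_k\|_2^2.$$
With (3.3), this bounds everything except $\sum h_k$.

Let $\chi(x)=x^21_{\{x>6a_k^2\}}$. For $x,b\ge0$ we have $\chi(x)\le4(x-b)^2+2bx$, and the last term can be dropped if $b\le3a_k^2$. Use this with $b=\pi_{jk}$ in
$$h_k=\sum_{j\in\mathcal G}\operatorname{tr}P_j\chi(P_k)+\operatorname{tr}Y'\chi(P_k).$$
We obtain $h_k\le4\delta_k+2\sum_{j:(k,j)\ \rm far}\pi_{jk}S_{jk}$, which completes the proof. □

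Now fix a good $k$ and drop its index, so that $P=P_k$, $c=c_k$, $\pi_j=\pi_{kj}$, and so on. Let $\mathsf E'$ denote expectation over $\mathbf s=\mathbf s_k$. Put
$$R=(I-P)^{-1},\qquad\zeta=RV\mathbf s,\qquad B=V^*RV,\qquad q=z+\mathbf s^*B\mathbf s.$$
Revealing $k$ replaces $G_t$ by $G_t^{1/2}(I+\Delta)G_t^{1/2}$, where
$$\Delta=PR-\frac{\zeta\zeta^*}q=\frac dcP+\Gamma,\qquad\Gamma=P^2R+\frac Pc-\frac{\zeta\zeta^*}q.$$
Since $\|\zeta\|^2\le2q$, we always have $\|\Gamma\|_1\lesssim1$. Also $\bar q=\mathsf E'q=c+\operatorname{tr}P^2R\ge1/2$, so Lemma 2.3(b) gives
$$\mathsf P'(q<1/4)\lesssim a^4.\tag{3.4}$$
With $g_j=\operatorname{tr}P_j\Gamma$, the new values for active $j\ne k$ are
$$\tilde d_j=d_j+\pi_jd+g_j,\qquad\tilde a_j^2=a_j^2+2\operatorname{tr}P_j^2\Delta+\operatorname{tr}P_j\Delta P_j\Delta.\tag{3.5}$$

**Lemma 3.2.** *For Hermitian $X$ with $\|X\|\le4$,*
$$|\mathsf E'\operatorname{tr}X\Gamma|\lesssim a^2\|V^*XV\|_1+h+a^{5/2}.$$
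*In particular $\|\mathsf E'\Gamma\|_1\lesssim a^2$. Moreover, $|\mathsf E'\operatorname{tr}(I-P)\Gamma|\lesssim a^2(|d|+z+a^2)$.*

*Proof.* Let $D=V^*RXRV$. Then $-8B\preceq D\preceq8B$. Since $RV=V(I-V^*V)^{-1}$, we also have $\|D\|_1\lesssim\|V^*XV\|_1$.

Fix a bounded function $\varphi$ with two bounded derivatives that equals $1/x$ for $x\ge1/4$. Then $\mathsf E'\varphi(q)=1/c+O(a^2)$. By (3.4),
$$\mathsf E'\operatorname{tr}X\Gamma=\operatorname{tr}X\big(P^2R+(P-PR^2)/c\big)-\mathsf E'Q_D\varphi(\bar q+Q_B)+O(a^2\|D\|_1+a^4).$$
Summing over the eigenpairs $(p,\mathbf u)$ of $P$, the first term is
$$O\Big(\sum p^2|\mathbf u^*X\mathbf u|\Big)=O(a^2\|V^*XV\|_1+h).$$

For the second term use Lemma 2.3(c). Split $B=B_0+B_1$, where $B_1$ corresponds to the eigenvalues of $V^*V$ above $6a^2$. Then $\|B_0\|\lesssim a^2$ and $a^2\operatorname{tr}B_1+\|B_1\|_2^2\lesssim h$. The contribution of $B_0$ to each of the first three terms in Lemma 2.3(c) is $O(a^2\|D\|_1)$. That of $B_1$ is at most $8\operatorname{tr}BF$, where $F$ is $B_1$, its transpose or its diagonal part. In each case
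$$\operatorname{tr}BF\le\|B_0\|\operatorname{tr}B_1+\|B_1\|_2^2\lesssim h.$$

The last assertion follows from (3.4), the bound $z/q\le1$, and the identity
$$\operatorname{tr}(I-P)\Gamma=a^2d/c+z(1/q-1/c).\qquad\square$$

Put $\mathcal V_k=\sum_{j\in\mathcal A}v_{kj}/(r\theta_j)$, so that $\sum_{k\in\mathcal G}\mathcal V_k\le\mathcal D$.

**Lemma 3.3.** *There are $\varepsilon_j\ge0$ with $\mathsf E'\tilde a_j^2\le a_j^2+\pi_jS_{jk}+\varepsilon_j$ such that*
$$\sum_{j\ne k}\frac{\mathsf E'g_j^2}{\theta_j}\lesssim\mathcal V_k+\frac{n_k}{\sqrt r},\qquad\sum_{j\ne k}\frac{\varepsilon_j}{r\theta_j}\lesssim\frac{\mathcal V_k}r+\frac{n_k}{\sqrt r}.$$

*Proof.* We have $g_j=\operatorname{tr}P_jP^2R-(Q_{D_j}+\operatorname{tr}P_jF)/q$, where
$$D_j=V^*R(P_j-\pi_jI+\pi_jP)RV,\qquad F=PR^2-(\bar q/c)P.$$
Here $\|D_j\|_2^2\lesssim v_{kj}/r+\pi_j^2a^2/r^2$. Both $F$ and $P^2R$ have trace norm $O(a^2)$ and Hilbert–Schmidt norm $O(a/r)$.

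On $\{q\ge1/4\}$ apply Lemmas 2.2 and 2.3(a). On the complement use (3.4) and $\sum g_j^2/a_j\le\|\Gamma\|_1^2\lesssim1$. This gives
$$\sum_j\frac{\mathsf E'g_j^2}{a_j}\lesssim\frac{\mathcal V_k}{\sqrt r}+\frac{a^3}r+a^4.\tag{3.6}$$
Multiplying by $\sqrt r$ and using (3.2) proves the first estimate.

For the second, put $\xi_j=\operatorname{tr}P_j(P^2R-\Gamma)$, so that $\zeta^*P_j\zeta/q=\pi_j+\xi_j$. Dropping a nonpositive cross term,
$$\operatorname{tr}P_j\Delta P_j\Delta\le\operatorname{tr}P_jPRP_jPR+(\pi_j+\xi_j)^2.$$
Since $\pi_j^2=\pi_jS_{jk}-d\pi_j^2$, we can take
$$\varepsilon_j=2|\operatorname{tr}P_j^2\mathsf E'\Delta|+\operatorname{tr}P_jPRP_jPR+|d|\pi_j^2+2\pi_j|\mathsf E'\xi_j|+\mathsf E'\xi_j^2.$$
Now $\|\mathsf E'\Delta\|_1\lesssim|d|+a^2$ and $\pi_j\le2aa_j$. Lemmas 2.2 and 3.2 and (3.6) therefore give
$$\sum_j\varepsilon_j/a_j\lesssim|d|+a^2+\mathcal V_k/\sqrt r.$$
Divide by $\sqrt r$. □

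## 4. Proof of Theorem 1.2

Put $\Theta=\sum_{\mathcal A}\theta_j$ and $\mathcal N=\sum_{\mathcal A}n_j$. Initially $d_j=0$ and $\theta_j=(1-z_j)/N$, so $\Theta_0=\mathcal N_0\le L$. Let $\mathcal L$ be the generator of the process, including the time derivative. For a given system there are finitely many jumps and both sums are bounded, so Dynkin's formula applies.

*The drift of $\Theta$.* The time derivative contributes $\Theta/2$, and removal of the ringing users contributes $-\Theta$. By concavity, $\tilde\theta_j\le\theta_j+(\tilde a_j^2-a_j^2)/(2r\theta_j)$. Lemma 3.3 gives
$$\mathcal L\Theta\le-\mathcal D/2+M\mathcal D/r+Mr^{-1/2}\mathcal N.$$
Choose $r_0=r_0(\kappa)$ so large that
$$\mathcal L\Theta\le-\mathcal D/4+Mr^{-1/2}\mathcal N.\tag{4.1}$$

*The drift of $\mathcal N$.* Put $\hat Y=G_t^{1/2}Y_tG_t^{1/2}=I-\sum_{\mathcal A}P_j\preceq Y'$, and
$$y_k=\operatorname{tr}\hat YP_k,\qquad\mathcal K=\sum_{k\ \rm bad}n_k+\sum_{k\in\mathcal G}y_kn_k/c_k.$$
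We claim that
$$\mathcal L\mathcal N\le-\mathcal K+M\mathcal D+Mr^{-1/4}\mathcal N.\tag{4.2}$$

Regard $n_j$ as the Euclidean length of $w_j=(d_j,P_j/\sqrt r)$. Fix a good $k$. For active $j\ne k$ put
$$m_j=|w_j+\pi_jw_k|\ge\theta_j,\qquad u_j=(d_j+\pi_jd_k)/m_j,$$
and put $u_k=d_k/n_k$. Let $\hat w$ be the unit vector along $w_j+\pi_jw_k$. Then
$$m_j=\langle\hat w,w_j\rangle+\pi_j\langle\hat w,w_k\rangle\le n_j+\pi_jn_k-\tfrac12\pi_j\theta_k(u_j-u_k)^2.\tag{4.3}$$
From $\tilde n_j\le m_j+(\tilde n_j^2-m_j^2)/(2m_j)$, (3.5) and Lemma 3.3,
$$\mathsf E'\tilde n_j\le m_j+u_j\mathsf E'g_j+\frac{\mathsf E'g_j^2}{2\theta_j}+\frac{\varepsilon_j}{2r\theta_j}-\frac{\pi_jS_{jk}}{2rm_j}.\tag{4.4}$$
We have $1/n_j-1/m_j\le\pi_jn_k/\theta_j^2$ and $\pi_jS_{jk}\le2a_j^2a_k^2$. So replacing $m_j$ by $n_j$ in the last term of (4.4) costs at most $\pi_ja_k^2n_k$. The sum of these costs over $j$ is $O(n_k/r)$.

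Next we bound $\sum_{j\ne k}u_j\mathsf E'g_j$. With $\bar u=\sum_{j\in\mathcal G}(u_j-u_k)\pi_j\in[-2,2]$, write
$$\sum_{j\ne k}u_jP_j=(u_k+\bar u)(I-P)+X,\qquad X=\sum_{j\in\mathcal G}(u_j-u_k)(P_j-\pi_jI)+U+\bar uP.$$
Here $U=\sum_{j\ \rm bad}u_jP_j-u_kY'$ lies between $-2Y'$ and $2Y'$, and $\|X\|\le4$. Also
$$\|V^*(P_j-\pi_jI)V\|_1\lesssim\min(S_{jk},\sqrt{v_{kj}}).$$
Both parts of Lemma 3.2, together with (3.2), now give
$$\Big|\sum_{j\ne k}u_j\mathsf E'g_j\Big|\le Ma_k^2\sum_{j:\,\rm near}|u_j-u_k|\sqrt{v_{kj}}+M\Big(a_k^2\sum_{j:\,\rm far}S_{jk}+a_k^2e_k+h_k+\frac{n_k}{r^{1/4}}\Big).$$
For near pairs, $a_k^4\lesssim\pi_j\theta_k$ by (3.2) and (3.3). Each near term is therefore at most
$$\tfrac12\pi_j\theta_k(u_j-u_k)^2+O(v_{kj}),$$
and its first part cancels against (4.3).

Sum (4.4) over $j$ and good $k$. Add the time derivative and the removal terms, and apply Lemmas 3.1 and 3.3. We get
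$$\mathcal L\mathcal N\le\Big(\sum_{k\in\mathcal G}\sum_{j\ne k}\pi_{kj}n_k-\mathcal N\Big)+\sum_j\frac{a_j^2-\sum_{k\in\mathcal G\setminus\{j\}}\pi_{kj}S_{jk}}{2rn_j}+M\mathcal D+\frac{M\mathcal N}{r^{1/4}}.$$
The first term is at most $-\mathcal K$, because $\sum_j\pi_{kj}\le1-y_k/c_k$. The second is at most $\mathcal D/2+\sum_{\mathcal G}a_j^2\theta_j$. This proves (4.2).

By (4.1) and (4.2), for a large constant $M_1$ the potential $\Phi=\mathcal N+M_1\Theta$ satisfies
$$\mathcal L\Phi\le-\mathcal K-\mathcal D+Mr^{-1/4}\Phi.$$
Since $\int_0^Tr^{-1/4}dt\le4$, Gronwall's inequality yields
$$\sup_{t\le T}\mathsf E\mathcal N_t+\mathsf E\int_0^T(\mathcal K+\mathcal D+r^{-1/4}\mathcal N)\,dt\lesssim L.\tag{4.5}$$

*Linear functionals.* Let $X_t$ be predictable and Hermitian, with $-Y_{t-}\preceq X_t\preceq Y_{t-}$. We claim that
$$\mathsf E\Big|\sum_{t\le T}\operatorname{tr}X_t(G_t-G_{t-})\Big|\lesssim L.\tag{4.6}$$
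When $k$ is revealed, the summand is $\operatorname{tr}X\Delta$, where $X=G_{t-}^{1/2}X_tG_{t-}^{1/2}$ lies between $-\hat Y$ and $\hat Y$. Thus $X=\hat Y^{1/2}X_0\hat Y^{1/2}$ with $\|X_0\|\le1$. It follows that $X^2\preceq\hat Y$ and $\|V^*XV\|_1\le y_k\le e_k$. By Lemma 3.2,
$$|\mathsf E'\operatorname{tr}X\Delta|\lesssim y_kn_k+a_k^2e_k+h_k+a_k^{5/2}.$$
For $D=V^*RXRV$ we have $\|D\|_2^2\lesssim\operatorname{tr}X^2P^2\le\delta_k$. By (3.4), the conditional variance of the summand is at most
$$\mathsf E'\big(\mathbf s^*D\mathbf s/q-\operatorname{tr}D/\bar q\big)^2\lesssim\delta_k+a_k^2e_k+a_k^4.$$
Summed over good $k$, both bounds are $O(\mathcal K+\mathcal D+r^{-1/4}\mathcal N)$. By (4.5), the conditional means contribute $O(L)$ in $L^1$, and the remaining martingale contributes $O(\sqrt L)$ in $L^2$. This proves (4.6).

*Frozen users.* Put $b_j=z_j^{1/2}A_N^{1/2}\alpha_j$ and $W_0=NA_N$. These satisfy the assumptions of Lemma 2.4, with the active users as the kept indices. Since $Y_t\succeq I$, we have $\|P_j\|\le b_j^*W^{-1}b_j$. Hence the expected number of bad users at time $t$ is at most $2\mathsf E\mathcal K+Lre^{-r/8}$, whose integral is $O(L)$.

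Users are frozen at a rate equal to the number of bad users, so the expected number of frozen users is $O(L)$. Since $\operatorname{tr}P_k\le1+n_k$, the sum of the values of $\operatorname{tr}P_k$ at the moments of freezing also has mean $O(L)$. Let $F_t$ be the sum of $z_k\Sigma_k$ over the users frozen by time $t$. Applying (4.6) with $X_t=F_{t-}$ gives $\mathsf E\operatorname{tr}F_TG_T\lesssim L$.

*Completion.* By (3.1) and (4.5),
$$\mathsf E\sum_{k\in\mathcal A_T}\operatorname{tr}P_k\le e^{-T}NL+\mathsf E\mathcal N_T\lesssim L.$$
So $F=F_T+\sum_{\mathcal A_T}z_k\Sigma_k$ satisfies $\mathsf E\operatorname{tr}FG_T\lesssim L$.

Let $G=(I+C)^{-1}$ and $G_*=(I+C+F)^{-1}$. Then $G_*\preceq G$ and $G_*\preceq G_T$. Lemma 2.1 gives
$$\operatorname{tr}(G-G_*)\le\operatorname{tr}FG_T,\qquad\operatorname{tr}(G_T-G_*)\le\sum_{k\ \rm not\ revealed}\frac{x_k^*G_Tx_k}{1+x_k^*G_Tx_k}.$$
A frozen user contributes at most 1 to the last sum. By Jensen's inequality, an active user contributes at most $\operatorname{tr}P_k/c_k\le\operatorname{tr}P_k+|d_k|$ in conditional mean. Therefore $\mathsf E\|G-G_T\|_1\lesssim L$. Since $G_0=A_N\otimes I_N$, the theorem follows from (4.6) with $X_t=X/\|X\|$. □

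## 5. Proof of Theorem 1.1

Put $\mathbf u=\alpha_1/\|\alpha_1\|$ and $B=(\mathbf u\otimes I_N)^*G(\mathbf u\otimes I_N)$, so that $0\preceq B\preceq I$. Then
$$N(\eta-\eta^\circ)=(\mathbf s_1^*B\mathbf s_1-\operatorname{tr}B)+\operatorname{tr}(\mathbf u\mathbf u^*\otimes I_N)(G-A_N\otimes I_N).\tag{5.1}$$
Lemma 2.3(a), Theorem 1.2 and the trivial bound $\mathcal E\le2$ give the upper bound. For the lower bound, note that $\mathcal E(N,L)$ is nondecreasing in $L$, since idle antennas can be added.

*The term $N^{-1/2}$.* Take $L=1$. If $|s_{11}|$ is not constant, take $K=1$ and use the central limit theorem.

Otherwise take $N$ interferers of gain $\sqrt\epsilon$, and write $C=\epsilon W$. Then $G=I-\epsilon W+\epsilon^2W^2G$. We have $\mathsf E\sum_{i\ne j}|W_{ij}|^2=N-1$ and $\mathsf E\operatorname{tr}W^4=O(N)$. Hence $\mathsf E\sum_{i\ne j}|G_{ij}|^2$ has order $N$ for small fixed $\epsilon$.

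Either $|\mathsf Es_{11}^2|<1$, or $s_{11}^2$ is constant and $G$ is real. In both cases (2.1) shows that $\mathsf EQ_G^2$ has order $N$. As $\mathsf EQ_G^4=O(N^2)$, Hölder's inequality shows that $\mathsf E|Q_G|$ has order $\sqrt N$. Finally, $\mathsf E|Q_G|\le2N\mathsf E|\eta-\eta^\circ|$ by conditional Jensen.

*The term $L/N$.* It remains to treat $L\ge\sqrt N$. If the lower bound fails, then along some sequence with $N\to\infty$,
$$\mathcal E(N,L)\le\epsilon_N\min(L,N)/N,\qquad N^{-1/2}\le\epsilon_N\to0.$$
Put $D=\lfloor\epsilon_N^{1/2}\min(L,N)\rfloor$. Then
$$D\to\infty,\qquad D/N\to0,\qquad\mathcal E(N,D+1)=o(D/N).\tag{5.2}$$

Fix $\gamma,p>0$ and $n\in\{0,1,2\}$. Label the antennas $0,\dots,D$, and let $\alpha_1=\mathbf e_0$. For each $j\ge1$ introduce:

- $N-1$ strong users of gain $\sqrt\Lambda\,\mathbf e_j$, where $\Lambda\ge N^3$;
- $n$ users of gain $\sqrt{Np}\,\mathbf e_j$;
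- one linking user of gain $\lambda_j=\sqrt{\gamma N}\,\mathbf e_0+N\mathbf e_j$, with signature $\mathbf t_j$.

Let $H_j$ be the inverse of the noise-plus-interference matrix at antenna $j$ without its linking user. Put $X_j=\mathbf t_j^*H_j\mathbf t_j$ and $\omega_j=\gamma/(X_j+1/N)$. By Lemma 2.1(c), the $(0,0)$ block of $G$ is $(I+N^{-1}\sum\omega_j\mathbf t_j\mathbf t_j^*)^{-1}$. Its trace is
$$N-D+\operatorname{tr}(I_D+\Omega^{1/2}W\Omega^{1/2})^{-1},\qquad\Omega=\operatorname{diag}(\omega_j),\quad W=(\mathbf t_i^*\mathbf t_j/N).$$

Replacing $W$ by $I$ changes this by at most $4\|W-I\|_1$. To see this, first raise the eigenvalues of $W$ below $1/2$ to $1/2$. This perturbation has rank at most $2\|W-I\|_1$, and changes the trace by at most its rank. Then factor $(I+\Omega)^{1/2}$ out on both sides. The remaining matrix is at least $I/2$ and lies within $\|W-I\|_1$ of $I$ in trace norm.

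Since $\mathsf E\|W-I\|_1=O(D^{3/2}N^{-1/2})=o(D)$,
$$N\mathsf E\eta=N-D+D\,\mathsf E\frac{X_1}{\gamma+X_1}+o(D).\tag{5.3}$$

We now compute $\eta^\circ$. By uniqueness, $A=A_N$ is real and invariant under permutations of $1,\dots,D$. Thus, for some $w\ge1$,
$$A^{-1}=\operatorname{diag}(1,w,\dots,w)+\frac zN\sum_j\lambda_j\lambda_j^*,\qquad z=(1+\lambda_1^*A\lambda_1)^{-1}.$$
Put
$$g=NA_{11},\quad x=N\sqrt{\gamma N}A_{01},\quad f_0=z(\gamma NA_{00}+x),\quad f_1=z(Ng+x).$$
Then $f_0+f_1=1-z$, and the entries of $AA^{-1}=I$ give
$$A_{00}+Df_0/N=1,\qquad wg+f_1=N,\qquad wx=-Nf_0.$$
Since $A\preceq\operatorname{diag}(1,w,\dots,w)^{-1}$, both $f_0$ and $f_1$ lie in $[0,1]$. Hence $A_{00}\to1$ and $|x|\le2g$. Writing out $w$ from (1.2), the middle equation becomes
$$g+\frac{npg}{1+pg}+f_1=1+\frac{N-1}{1+\Lambda g/N}.$$
This forces $g\le2$. It follows that $z\to0$, that $f_1=g/(\gamma+g)+o(1)$, and that $g$ stays away from 0. So $g$ tends to the positive root $g_\gamma$ of
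$$g+\frac{npg}{1+pg}+\frac g{\gamma+g}=1.$$
As $N\eta^\circ=N-Df_0$, (5.2) and (5.3) imply
$$\mathsf E\frac{\gamma X_1}{\gamma+X_1}\to\frac{\gamma g_\gamma}{\gamma+g_\gamma}.\tag{5.4}$$

The choice of $\Lambda=\Lambda(N)\ge N^3$ is free, so (5.4) also holds for $X=\lim_{\Lambda\to\infty}X_1$. Let $\Pi$ project onto the orthogonal complement of the $N-1$ strong signatures at antenna 1.

For $n=0$ we have $X=\mathbf t_1^*\Pi\mathbf t_1$, and the limit in (5.4) is at most 1. Replace $\Pi$ by a subprojection of rank $\min(2,\operatorname{rank}\Pi)$, and use $\gamma y/(\gamma+y)\ge y-y^2/\gamma$. The left side of (5.4) is then seen to be at least $1+\mathsf P(\operatorname{rank}\Pi\ge2)-O(1/\gamma)$. Since $\gamma$ is arbitrary, $\Pi$ has rank one with probability tending to 1.

Choose a unit vector $\mathbf v$ in the range of $\Pi$. When the rank is one,
$$X=\frac{y_0}{1+p(y_1+\dots+y_n)},$$
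where, given $\mathbf v$, the $y_i$ are independent copies of $|\mathbf v^*\mathbf s|^2$. They have conditional mean 1 and bounded second moments. Letting $\gamma\to\infty$ in (5.4) gives, for every $p>0$,
$$\mathsf E\frac1{1+p(y_1+\dots+y_n)}\to g_\infty,\qquad g_\infty+\frac{npg_\infty}{1+pg_\infty}=1.$$

For $n=1,2$, this root equals $\int(1+py)^{-1}d\mu_n(y)$, where $\mu_n$ is the Marchenko–Pastur law [11] with support $[(\sqrt n-1)^2,(\sqrt n+1)^2]$. Thus $y_1\Rightarrow\mu_1$ and $y_1+y_2\Rightarrow\mu_2$. But conditional independence and Jensen's inequality give
$$\mathsf P(y_1+y_2\le0.1)\ge\mathsf P(y_1\le0.05)^2.$$
The left side tends to 0, because $0.1<(\sqrt2-1)^2$. The right side has a positive limit. This contradiction completes the proof. □

## 6. Proofs of Theorem 1.3(a) and the corollaries

Truncation, as used in [1], cannot be applied directly when the gains are arbitrary. We first pass to a well-conditioned system with the same fixed point. An $L\times L$ matrix $Z$ is identified with $Z\otimes I_N$ when it is combined with $NL\times NL$ matrices.

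Fix $\delta\in(0,1)$, and put
$$b_k=A_N^{1/2}\alpha_k,\quad t_k=\|b_k\|^2,\quad\lambda_k=\frac{1-\delta}{1+\delta t_k},\quad Z=(1-\delta)A_N+\delta I_L.$$
Then $A_N\preceq Z$ and $\delta I\preceq Z\preceq I$. By (1.2) and (3.1),
$$Z+\frac1N\sum\frac{\lambda_kb_kb_k^*}{1+\lambda_kt_k}=I_L,\qquad\sum\lambda_kt_k\le NL/\delta.\tag{6.1}$$
With $\hat x_k=N^{-1/2}b_k\otimes\mathbf s_k$, define
$$H_0=\Big(A_N+\sum\hat x_k\hat x_k^*\Big)^{-1},\quad H_1=\Big(Z+\sum\hat x_k\hat x_k^*\Big)^{-1},\quad H_2=\Big(Z+\sum\lambda_k\hat x_k\hat x_k^*\Big)^{-1}.$$
Thus $G=A_N^{1/2}H_0A_N^{1/2}$, and $H_1$ is below both $H_0$ and $H_2$.

Given $\epsilon>0$, truncate, center and rescale the entries to get bounded standardized $\tilde s_{ij}$ with $\mathsf E|s_{11}-\tilde s_{11}|^2\le\epsilon^2$. The resolvent identity and (6.1) give $\mathsf E\|H_2-\tilde H_2\|_1\le2\epsilon\delta^{-3}NL$. For the gains $\lambda_k^{1/2}Z^{-1/2}b_k$, the solution of (1.2) is $Z$. Apply Theorem 1.2 to these gains and the truncated entries. Since $\epsilon$ is arbitrary, we obtain
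$$\mathsf E|\operatorname{tr}X(H_2-I)|=o(N),\tag{6.2}$$
uniformly in the system and in Hermitian $X$ with $\|X\|\le1$.

By Lemma 2.1(a),
$$\mathsf E\operatorname{tr}A_N(H_0-H_1)\le\delta\,\mathsf E\operatorname{tr}H_2=\delta NL+o(N).$$
Let a superscript $(k)$ denote deletion of user $k$. Since $\operatorname{tr}(H_2^{(k)}-H_2)\le1/\delta$, (6.2) gives, uniformly in $k$,
$$\mathsf E\hat x_k^*H_1^{(k)}\hat x_k\le\mathsf E\hat x_k^*H_2^{(k)}\hat x_k\le(1+o(1))t_k.$$
By Lemma 2.1(b), Jensen's inequality and (3.1),
$$\mathsf E\operatorname{tr}ZH_1=NL-\sum\mathsf E\hat x_k^*H_1\hat x_k\ge N\operatorname{tr}A_N-o(N).$$
Consequently,
$$\mathsf E\operatorname{tr}A_N(H_2-H_1)\le\mathsf E\operatorname{tr}Z(H_2-H_1)\le\delta NL+o(N).$$
Hence $\mathsf E\|G-A_N^{1/2}H_2A_N^{1/2}\|_1\le2\delta NL+o(N)$. Using (6.2) and letting $\delta\to0$, we see that the last term $J$ of (5.1) satisfies $\mathsf E|J|=o(N)$.

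To obtain almost sure convergence, note that deleting user $k$ from $G$ raises $J$ by an amount between 0 and $\ell_k=x_k^*Gx_k\le1$, and that $\sum\ell_k\le NL$. Expose the signatures in order. The martingale differences $\xi_k$ of $J$ satisfy $|\xi_k|\le1$ and $\mathsf E_{k-1}\xi_k^2\le m_k:=\mathsf E_{k-1}\ell_k$. Moreover,
$$\mathsf E\Big(\sum m_k\Big)^2\le2\,\mathsf E\sum_km_k\sum_{j\ge k}\ell_j\le2(NL)^2.$$
The Burkholder–Rosenthal inequality [3] bounds $\mathsf E|\sum\xi_k|^4$ by a constant times $\mathsf E(\sum\mathsf E_{k-1}\xi_k^2)^2+\sum\mathsf E\xi_k^4$, which is $O(N^2)$. So $J/N\to0$ a.s.

For the first term of (5.1), replace $\mathbf s_1$ by $\tilde{\mathbf s}_1$. By the strong law, the change is a.s. at most $(2\epsilon+o(1))N$. The new term has fourth moment $O(N^2)$, so it is $o(N)$ a.s. This proves Theorem 1.3(a). □

Corollary 1.1 follows from Theorem 1.1, since $0\le\eta\le\|\mathbf s_1\|^2/N$ makes $\eta$ uniformly integrable.

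For Corollary 1.2, let $\lambda$ be the smallest eigenvalue of $A_N$. Testing (1.2) on its eigenvector gives
$$1\le\lambda+N^{-1}\sum_k\min(1,\lambda\|\alpha_k\|^2).$$
Tightness of the gains keeps $\lambda$ away from 0. On matrices bounded below by a positive multiple of $I$, the integrand in (1.1) is bounded and continuous in $\alpha$, and Lipschitz in $A$ uniformly in $\alpha$. Every limit point of $A_N$ therefore solves (1.1), and uniqueness finishes the proof. □

## 7. Question of heavy tails

We prove Theorem 1.3(b). The idea is that rare large entries cause a small bias, which a tree of antennas amplifies.

Say that a real symmetric law has *type* $(\epsilon,\mu,N)$ if $\mathsf Es^2\le1$, if $|s|=4\sqrt N$ with probability $\epsilon/(16N)$ and $|s|\le\mu$ otherwise, and if $b=\mathsf Es^21_{\{|s|\le\mu\}}\ge1/2$.

**Lemma 7.1.** *For each $\epsilon\in(0,1/4]$ there is $L_0(\epsilon)$ with the following property. For every $\mu$ and all $N\ge N_0(\epsilon,\mu)$, some system with $L_0$ antennas and at most $2L_0N$ users has $\eta^\circ\ge0.4$, while $\mathsf E\eta\le0.3$ under every law of type $(\epsilon,\mu,N)$.*

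*Proof.* Let $S$ and $T$ be independent signature matrices with $n=\lfloor\beta N\rfloor$ and $m=\lfloor N/2\rfloor$ columns. The constants $\beta,\Lambda>0$ are chosen below. For $Z\succeq I$ put
$$\Psi(Z)=S\big((N/\Lambda)I+S^*(Z+\Lambda TT^*/N)^{-1}S\big)^{-1}S^*.$$
Invariance under signed permutations gives $\mathsf E\Psi(wI)=\psi(w)I$, with $\psi$ nondecreasing. With $\tau=w/\Lambda$ and $H=(I+TT^*/(\tau N))^{-1}$,
$$\psi(w)/w=N^{-1}\mathsf E\operatorname{tr}SF^{-1}S^*,\qquad F=\tau NI+S^*HS.$$

*Complex Gaussian entries.* We have $H\succeq\Pi$, the projection onto $\ker T^*$. The matrices $S^*\Pi S$ and $S^*(I-\Pi)S$ are independent Wishart matrices, and $\mathsf E(S^*\Pi S)^{-1}=I/(N-m-n)$. Thus, for all $w$,
$$\frac{\psi(w)}w\le\frac nN\Big(1+\frac m{N-m-n}\Big)=2\beta+O(\beta^2)+o(1).\tag{7.1}$$

*Entries of type $(\epsilon,\mu,N)$.* Let $J$ be the set of positions of the large entries of a signature $\mathbf s$. For any $0\preceq B\preceq I$ independent of $\mathbf s$,
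$$\mathbf s^*B\mathbf s/N=b\operatorname{tr}B/N+16\sum_{i\in J}B_{ii}+o_{\mathsf P}(1).\tag{7.2}$$
Indeed, the off-diagonal part and the bounded diagonal part both have variance $O_\mu(1/N)$.

Put $h=\operatorname{tr}H/N\ge1/2$. If $\mathbf t_k$ are the columns of $T$, then
$$\operatorname{tr}H=N-m+\sum_k\big(1+\mathbf t_k^*H^{(k)}\mathbf t_k/(\tau N)\big)^{-1}.$$
Since $\operatorname{tr}H^{(k)}\ge N/2$, (7.2) gives $\mathsf Eh\le1/2+2\tau+o(1)$.

Take $\tau\le1/2$. Suppose a column $\mathbf t$ has exactly one large entry, at position $i$, and its remaining part has squared length at most $3N/2$. Since $\mathbf t^*H\mathbf t\le\tau N$, we get $16NH_{ii}\le2\tau N+3N$, so $H_{ii}\le1/4$. The columns have this property independently, with probability bounded below in terms of $\epsilon$, and the position $i$ is uniform. Hence, with probability tending to 1, a fraction at least $c_1(\epsilon)>0$ of the $H_{ii}$ are at most $1/4$.

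For a column $\mathbf s$ of $S$, put $\omega(\mathbf s)=1/\max(1/8,\tau+\mathbf s^*H\mathbf s/N)$. By (7.2) and boundedness in $L^2$,
$$\mathsf E\frac{\omega(\mathbf s)\|\mathbf s\|^2}N=\mathsf E\frac{b+16|J|}{\tau+bh+16\sum_{i\in J}H_{ii}}+o(1).$$
Given $H$ and $|J|$, the denominator has mean at most $(h+2\tau)(b+16|J|)$. Jensen's inequality gives the lower bound $1/(h+2\tau)$.

When $|J|=1$, the denominator lies in $[1/4,18]$. On the event described above, it is at least 4 below its mean with probability at least $c_1$. Jensen's inequality then has a gap bounded below in terms of $\epsilon$. So there are $c_2(\epsilon),\tau_0(\epsilon)>0$ such that the displayed expectation is at least $2+c_2-o(1)$ for each $\tau\le\tau_0$.

Let $\Omega$ be diagonal with entries $\omega(\mathbf s_k)/N$, where $\mathbf s_k$ are the columns of $S$. Use $F^{-1}\succeq2\Omega-\Omega F\Omega$, together with $\Omega_{kk}F_{kk}\le1$ and $\mathsf E|\mathbf s_k^*H\mathbf s_l|\,|\mathbf s_l^*\mathbf s_k|\le N$ for $k\ne l$. This gives
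$$\psi(w)/w\ge(2+c_2)\beta-64\beta^2-o(1)\qquad(w\le\tau_0\Lambda).\tag{7.3}$$

Fix $\beta$ small. By (7.1) and (7.3), there are $\gamma>0$ and $\varrho>1$, depending only on $\epsilon$, such that for large $N$:

- $\gamma\psi(w)\le w/\varrho$ in the Gaussian case;
- $\gamma\psi(w)\ge\varrho w$ in the heavy-tailed case, for each fixed $w\le\tau_0\Lambda$.

Put $w_*=\varrho/(\varrho-1)$. Choose $\ell$ with $\varrho^\ell\ge4w_*$, and let $\Lambda=\varrho^\ell/\tau_0$.

*The tree.* Place antennas at the vertices of a $\nu$-ary tree, with leaves at level 0 and root at level $\ell$. Let $\gamma_j=\gamma$ for $j<\ell$, and $\gamma_\ell=\gamma/w_*$. For each nonroot vertex $v$, with parent $v'$ at level $j$, introduce $m$ users of gain $\sqrt\Lambda\,\mathbf e_v$ and $n$ users of gain
$$\sqrt\Lambda\,\mathbf e_v+\sqrt{\gamma_j\Lambda/\nu}\,\mathbf e_{v'}.$$
User 1 has gain $\mathbf e_{\rm root}$.

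By Lemma 2.1(c), the root block of $G$ is $Z_{\rm root}^{-1}$, where $Z_v=I$ at the leaves and
$$Z_{v'}=I+\frac{\gamma_j}\nu\sum_{v\text{ child of }v'}\Psi_v(Z_v).$$
The $\Psi_v$ are independent copies of $\Psi$. Define $w_0=1$ and $w_j=1+\gamma_j\psi(w_{j-1})$. In the Gaussian case, $w_j\le w_*$ for $j<\ell$, and so $w_\ell\le2$. In the heavy-tailed case, monotonicity gives $w_j\ge\varrho^j$ for $j<\ell$, and so $w_\ell\ge4$.

It remains to choose $\nu$. In both cases $\mathsf E\operatorname{tr}(SS^*/N)^4=O(N)$, with an absolute constant. To see this, expand $\mathsf E\operatorname{tr}(SS^*)^4$. There are $O(N^{e+1})$ contributing closed walks with $e$ distinct edges, and each has weight $O(N^{4-e})$.

The resolvent identity and Hölder's inequality give, for $Z,Z'\succeq I$,
$$\|\Psi(Z)-\Psi(Z')\|_1\le\Lambda^2\|SS^*/N\|_4^2\,\|Z-Z'\|_1^{1/2}.$$
Also $0\preceq\Psi\preceq\Lambda SS^*/N$. Hence the errors $\rho_j=N^{-1}\mathsf E\|Z_v-w_jI\|_1$ at level $j$ satisfy $\rho_0=0$ and
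$$\rho_j\le M(\epsilon)\big(\rho_{j-1}^{1/2}+\nu^{-1/2}\big).$$
Choose $\nu=\nu(\epsilon)$ so that $\rho_\ell\le0.05$. Then $\mathsf E\eta\le0.3$ in the heavy-tailed case and $\mathsf E\eta\ge0.45$ in the Gaussian case. Since $\eta^\circ$ does not depend on the law of the entries, Theorem 1.1 for Gaussian entries gives $\eta^\circ\ge0.4$ for large $N$. □

Now let $L(N)$ be unbounded. Put $\epsilon_i=2^{-i-1}$, $\mu_1=1$ and $\mu_i=4\sqrt{N_{i-1}}$ for $i\ge2$. Choose increasing $N_i$ inductively so that
$$N_i\ge N_0(\epsilon_i,\mu_i),\qquad L(N_i)\ge L_0(\epsilon_i),\qquad L_0(\epsilon_i)N_i^2/N_{i+1}\to0.$$
Let $s_{11}$ be symmetric, with $\mathsf P(|s_{11}|=4\sqrt{N_i})=\epsilon_i/(16N_i)$ for every $i$. Put the remaining mass on $\pm u$, where $u\le1$ is chosen to make the variance 1.

At $N=N_i$ use the system of Lemma 7.1, with idle antennas added. With probability tending to 1, none of its signature entries exceeds $4\sqrt{N_i}$ in modulus. Replacing all larger entries by 0 produces a law of type $(\epsilon_i,\mu_i,N_i)$. Markov's inequality therefore gives $\mathsf P(\eta\le0.35)\ge1/7-o(1)$, while $\eta^\circ\ge0.4$. This proves Theorem 1.3(b). □
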